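\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\sg}{sg}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Mock theta conjectures]{A contour integral and \\ the Mock Theta Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramanujan's mock theta conjectures express each of his ten fifth-order mock theta functions in terms of a universal mock theta function and an infinite product.
The known proofs use either identities for sums of theta quotients or the transformation theory of nonholomorphic modular forms.
We give a short elementary proof of all ten.
Four of them come from one contour integral with two poles, whose residues are the two terms in Ramanujan's formula.
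The other six follow from Watson's linear relations by separating the even and odd terms of Kronecker's double series.
\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}

Ten of the mock theta functions which Ramanujan sent to Hardy in January 1920 are said to be of fifth order.
With $0<|q|<1$ and $(a;q)_n:=\prod_{m=0}^{n-1}(1-aq^m)$, they are
\begin{alignat*}{2}
\phi_0(q) &= \sum_{n=0}^\infty q^{n^2}(-q;q^2)_n, & \phi_1(q) &= \sum_{n=0}^\infty q^{(n+1)^2}(-q;q^2)_n, \\
\psi_0(q) &= \sum_{n=0}^\infty q^{(n+1)(n+2)/2}(-q;q)_n, \qquad & \psi_1(q) &= \sum_{n=0}^\infty q^{n(n+1)/2}(-q;q)_n, \\
f_0(q) &= \sum_{n=0}^\infty \frac{q^{n^2}}{(-q;q)_n}, & f_1(q) &= \sum_{n=0}^\infty \frac{q^{n(n+1)}}{(-q;q)_n}, \\
F_0(q) &= \sum_{n=0}^\infty \frac{q^{2n^2}}{(q;q^2)_n}, & F_1(q) &= \sum_{n=0}^\infty \frac{q^{2n(n+1)}}{(q;q^2)_{n+1}}, \\
\chi_0(q) &= \sum_{n=0}^\infty \frac{q^{n}}{(q^{n+1};q)_n}, & \chi_1(q) &= \sum_{n=0}^\infty \frac{q^{n}}{(q^{n+1};q)_{n+1}}.
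\end{alignat*}

The lost notebook relates each of these functions to a value $M(r,q):=g(q^r;q)$ of the universal mock theta function
\[
g(z;q):=\sum_{n=1}^\infty \frac{q^{n(n-1)}}{(z;q)_n(q/z;q)_n}.
\]
These ten relations are known as the mock theta conjectures (see \cite{andrews-garvan,gordon-mcintosh-57}). They read
\begin{align}
\phi_0(-q) &= -qM\left(\tfrac15,q^5\right)+j(-q^2;q^5)G(q^2), \label{mtc-phi0}\\
\phi_1(-q) &= q^2M\left(\tfrac25,q^5\right)-q\,j(-q;q^5)H(q^2), \label{mtc-phi1}\\
\psi_0(q) &= q^2M\left(\tfrac15,q^{10}\right)+q\,j(q;q^{10})H(q), \label{mtc-psi0}\\
\psi_1(q) &= q^3M\left(\tfrac25,q^{10}\right)+j(q^3;q^{10})G(q), \label{mtc-psi1}\\
f_0(q) &= -2q^2M\left(\tfrac15,q^{10}\right)+\theta_4(0,q^5)G(q), \label{mtc-f0}\\
f_1(q) &= -2q^3M\left(\tfrac25,q^{10}\right)+\theta_4(0,q^5)H(q), \label{mtc-f1}\\
F_0(q)-1 &= qM\left(\tfrac15,q^5\right)-q\psi(q^5)H(q^2), \label{mtc-F0}\\
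F_1(q) &= qM\left(\tfrac25,q^5\right)+\psi(q^5)G(q^2), \label{mtc-F1}\\
\chi_0(q)-2 &= 3qM\left(\tfrac15,q^5\right)-j(q^2;q^5)G(q)^2, \label{mtc-chi0}\\
\chi_1(q) &= 3qM\left(\tfrac25,q^5\right)+j(q;q^5)H(q)^2. \label{mtc-chi1}
\end{align}
The infinite products $j$, $\theta_4$, $\psi$, $G$, and $H$ are recalled in Section~\ref{sec:preliminaries}.

The first proof is due to Hickerson \cite{hickerson}.
Andrews and Garvan \cite{andrews-garvan} had reduced the problem to two identities, and Andrews had written $f_0$ and $f_1$ as Hecke-type double sums \cite{andrews-fifth} and as constant terms of theta quotients \cite{andrews-constant}.
Hickerson realized both $f_0,f_1$ and $g$ as Laurent coefficients of theta quotients, and he compared these quotients by means of a dissection and a sequence of theta function identities.
Hickerson and Mortenson \cite{hickerson-mortenson} obtained a second proof from their general formulas for Hecke-type sums in terms of Appell--Lerch sums, which also apply to $\phi_0$, $\phi_1$, $\psi_0$, and $\psi_1$.
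Formulas of this kind can be derived from Kronecker's identity \eqref{eq:kronecker}; see \cite{mortenson,mortenson-zwegers}.
After specializing them, one must still convert the Appell--Lerch sums to $g$ and combine the resulting theta quotients.

Another line of argument starts from the modular completions of Zwegers \cite{zwegers}, which for these functions are also built on Andrews's double sums.
Following a suggestion of Bringmann, Ono, and Rhoades \cite{bor}, Folsom \cite{folsom} reduced the conjectures to a finite, but very large, computation.
Andersen \cite{andersen} avoided that computation by comparing two vector-valued forms for the Weil representation and applying Skoruppa's theorem on the vanishing of Jacobi forms of weight one.

In this paper we prove \eqref{mtc-phi0}--\eqref{mtc-chi1} without modular transformations or Appell--Lerch sums.
We quote Jacobi's triple product, Kronecker's identity, the Durfee square identity, and the linear relations among the fifth-order functions which Watson \cite{watson} published in 1937.
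None of these involves $g$.
Everything else is proved below, including the four double sum formulas of Andrews that we need.

We keep the idea of Andrews and Hickerson that a double sum is a Laurent coefficient of a theta quotient $B(z)$.
The simplification comes from the choice of $B$, for which we begin with $\phi_0,\phi_1,\psi_0,\psi_1$ in place of $f_0,f_1$.
Under $z\mapsto Qz$ the function $g(z;Q)$ is multiplied by $-z^3$, up to an added polynomial.
For these four functions, with $Q=q^5$ or $q^{10}$, we can choose $B$ so that $B(z)\,dz$ is multiplied by $-z^{-3}$ and has just one pole in a fundamental annulus.
We then integrate $B(z)g(z;Q)$ around the annulus (Proposition~\ref{prop:residue}).
The boundary gives the mock theta function, the pole of $B$ gives the value of $M$, and the pole of $g$ gives Ramanujan's product.
This proves \eqref{mtc-phi0}--\eqref{mtc-psi1}.
The products appear as values of Kronecker's function, and in that form they can be added and subtracted as Watson's relations require (see Section~\ref{sec:remaining}).

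\section{Definitions and functional equations} \label{sec:preliminaries}

Sums without stated limits run over all integers.
Let $J_m:=(q^m;q^m)_\infty$ and
\[
j(x;q):=(x;q)_\infty(q/x;q)_\infty(q;q)_\infty=\sum_n (-x)^nq^{\binom n2},
\]
where the second equality is the triple product identity.
The zeros of $j(x;q)$ are simple and lie at the points of $q^{\Z}$, and
\begin{equation} \label{eq:j}
j(q/x;q)=j(x;q), \qquad j(q^nx;q)=(-x)^{-n}q^{-\binom n2}j(x;q).
\end{equation}
The other products in \eqref{mtc-phi0}--\eqref{mtc-chi1} are
\begin{gather*}
\theta_4(0,q):=j(q;q^2)=\sum_n(-1)^nq^{n^2}=\frac{J_1^2}{J_2}, \qquad
\psi(q):=\tfrac12\, j(-1;q)=\sum_n q^{2n^2+n}=\frac{J_2^2}{J_1}, \\
G(q):=\frac{J_5}{j(q;q^5)}, \qquad H(q):=\frac{J_5}{j(q^2;q^5)}.
\end{gather*}

For $r,s\in\Z$, let $\sg(r,s)$ equal $1$ if $r,s\geq0$, $-1$ if $r,s<0$, and $0$ otherwise.
Thus $\sg(-1-r,-1-s)=-\sg(r,s)$.
Kronecker's function is
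\[
K(x,y;q)=K(y,x;q):=\frac{J_1^3\,j(xy;q)}{j(x;q)\,j(y;q)}.
\]
Kronecker's identity, a special case of Ramanujan's ${}_1\psi_1$ sum (see \cite[\S1]{hickerson}), is the absolutely convergent expansion
\begin{equation} \label{eq:kronecker}
K(x,y;q)=\sum_{r,s}\sg(r,s)\,q^{rs}x^ry^s \qquad (|q|<|x|<1,\ |q|<|y|<1).
\end{equation}
Separating even and odd $r$, we find in the same range that
\begin{equation} \label{eq:split}
K(x,y;q)=K(x^2,y;q^2)+xK(x^2,qy;q^2).
\end{equation}

We need two well-known properties of $g$ (see \cite{hickerson,hickerson-mortenson}).

\begin{lemma} \label{lem:g}
The function $g(z;q)$ is holomorphic on $\C^\times$ apart from at most simple poles at the points of $q^\Z$.
Its residue at $z=1$ is $-1/(q;q)_\infty$, and
\begin{equation} \label{eq:g}
g(qz;q)=-z^3g(z;q)-z^2-z.
\end{equation}
\end{lemma}

\begin{proof}
After multiplication by $j(z;q)$, the series for $g$ has holomorphic terms and converges locally uniformly on $\C^\times$. This gives the first assertion.
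With $c_n:=q^{n^2}/\big((z;q)_n(q/z;q)_n\big)$ we have
\[
\frac{q^{n^2}}{(z;q)_{n+1}(q/z;q)_n}-\frac{zq^{n(n+1)}}{(z;q)_{n+1}(q/z;q)_{n+1}}=c_n-c_{n+1}.
\]
Summing over $n\geq 0$ shows that
\[
(1-z)\big(1+zg(z;q)\big)=\sum_{n=0}^\infty\frac{q^{n^2}}{(qz;q)_n(q/z;q)_n}.
\]
At $z=1$ the right-hand side is $\sum_{n\geq0}q^{n^2}/(q;q)_n^2=1/(q;q)_\infty$ by the Durfee square identity, which gives the residue.
The right-hand side is also invariant under $z\mapsto1/z$, so $1+z^{-1}g(1/z;q)=-z\big(1+zg(z;q)\big)$.
Since $g(1/z;q)=g(qz;q)$ by definition, this is \eqref{eq:g}.
\end{proof}

Finally, we introduce the Hecke-type sums
\begin{align*}
S_c&:=\sum_{n,m}\sg(n+m,n-m)\,(-1)^{n+m}q^{n(5n+c)-m(3m+1)} && (c\text{ even}),\\
T_c&:=\sum_{n,m}\sg(n+m,n-m-1)\,(-1)^{m}q^{n(5n+c)/2-m(3m+1)/2} && (c\text{ odd}).
\end{align*}
They converge absolutely, since $|m|\leq|n|$ in every nonzero term.
The next lemma is a rearrangement of formulas which Andrews \cite{andrews-fifth} obtained from Bailey's lemma.
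A direct proof is included in Section~\ref{sec:lem-proof}.

\begin{lemma} \label{lem:hecke}
We have
\begin{alignat*}{2}
S_2&=\psi(q)\,\phi_0(-q), & S_4&=-q^{-1}\psi(q)\,\phi_1(-q),\\
T_{-1}&=-\theta_4(0,q)\,\psi_0(q), \qquad & T_3&=\theta_4(0,q)\,\psi_1(q).
\end{alignat*}
\end{lemma}

\section{Kronecker's function and the contour integral} \label{sec:integral}

In this section we evaluate a family of double sums in terms of $K$ and $g$.

\begin{proposition} \label{prop:residue}
Let $0<|p|<1$ and $Q=p^5$.
Suppose that $t,x,y\in\C^\times$ satisfy
\[
|Q|<|x|<1, \qquad |Q|<|y|<1, \qquad xy\neq Q, \qquad y=t^5x, \qquad y/t\in p^\Z,
\]
and put $t_k:=(-t)^kp^{\binom k2}$. Then
\begin{equation} \label{eq:residue}
\sum_{r,s}\sg(r,s)\,Q^{rs}x^ry^s\,(t_{r-s}+t_{r-s+1})
= j(t;p)\,\frac{K(x,y;Q)}{(Q;Q)_\infty}-x\,j(tx;p)\,g(x;Q).
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
B(z):=j(tz;p)\,K(x/z,yz;Q)=\frac{(Q;Q)_\infty^3\,j(xy;Q)\,j(tz;p)}{j(x/z;Q)\,j(yz;Q)}.
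\]
Since $y/t\in p^\Z$, every zero of $j(yz;Q)$ is a zero of $j(tz;p)$.
So $B$ is holomorphic on $\C^\times$ apart from at most simple poles at the points of $xQ^\Z$.
By \eqref{eq:j}, the substitution $z\mapsto Qz$ multiplies $j(tz;p)$ by $-Q^{-2}(tz)^{-5}$ and multiplies $K(x/z,yz;Q)$ by $Qyz^2/x$.
Since $y=t^5x$, we obtain $QB(Qz)=-z^{-3}B(z)$, and \eqref{eq:g} gives
\begin{equation} \label{eq:Bg}
Q\,B(Qz)\,g(Qz;Q)-B(z)\,g(z;Q)=(z^{-1}+z^{-2})B(z).
\end{equation}

Choose $\rho>1$ with $\rho|y|<1$ and $\rho|Q|<|x|$, and apply $\frac1{2\pi i}\oint_{|z|=\rho}dz$ to \eqref{eq:Bg}.
On this circle \eqref{eq:kronecker} gives
\[
B(z)=\sum_k t_kz^k\sum_{r,s}\sg(r,s)\,Q^{rs}x^ry^sz^{s-r}.
\]
The right-hand side of \eqref{eq:Bg} yields the sum of the coefficients of $z^0$ and $z^1$, which is the double sum in \eqref{eq:residue}.

The left-hand side of \eqref{eq:Bg} yields minus the sum of the residues of $B(z)g(z;Q)$ in the annulus $\rho|Q|<|z|<\rho$.
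The only possible poles in the closed annulus are $z=1$ and $z=x$.
By Lemma~\ref{lem:g} the residue at $z=1$ is $-B(1)/(Q;Q)_\infty$.
As $z\to x$ we have $(1-x/z)K(x/z,yz;Q)\to1$, so the residue at $z=x$ is $x\,j(tx;p)\,g(x;Q)$.
\end{proof}

\section{Proof of the first four conjectures} \label{sec:proof}

Let $a\in\{1,2\}$. We first apply Proposition~\ref{prop:residue} with
\[
(p,t,x,y)=(q,\,-1,\,q^a,\,-q^a).
\]
Here $t_k=q^{\binom k2}$, so $t_{r-s+1}=t_{s-r}$.
Interchanging $r$ and $s$ in the terms containing $t_{r-s+1}$, we see that the left-hand side of \eqref{eq:residue} is
\[
\sum_{r,s}\sg(r,s)\big((-1)^r+(-1)^s\big)q^{5rs+a(r+s)+\binom{r-s}2}=2S_{2a},
\]
because only the pairs $(r,s)=(n+m,n-m)$ contribute.
On the right-hand side we have $j(t;p)=2\psi(q)$, and $x\,j(tx;p)=2q\psi(q)$ for both values of $a$.
By Lemma~\ref{lem:hecke} it follows that
\begin{align}
\phi_0(-q)&=-q\,g(q;q^5)+K(q,-q;q^5)/J_5, \label{eq:phi0}\\
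-q^{-1}\phi_1(-q)&=-q\,g(q^2;q^5)+K(q^2,-q^2;q^5)/J_5. \label{eq:phi1}
\end{align}

Next we take
\[
(p,t,x,y)=(q^2,\,q,\,q^{2a},\,q^{2a+5}).
\]
Now $t_k=(-1)^kq^{k^2}$, and the left-hand side of \eqref{eq:residue} is
\[
\sum_{r,s}\sg(r,s)\,q^{5s(2r+1)+2a(r+s)}(t_{s-r}+t_{r-s+1}).
\]
Put $n=r+s+1$, and in each of the two terms call the subscript $m+1$.
Then $(n+m,n-m-1)$ equals $(2s,2r+1)$ in the first term and $(2r+1,2s)$ in the second, so each $(n,m)\in\Z^2$ occurs exactly once.
The sum is therefore
\[
\sum_{n,m}\sg(n+m,n-m-1)(-1)^{m+1}q^{\frac52(n+m)(n-m-1)+2a(n-1)+(m+1)^2}=-q^{1-2a}\,T_{4a-5}.
\]
On the right-hand side we have $j(t;p)=\theta_4(0,q)$, while $x\,j(tx;p)$ equals $-q\,\theta_4(0,q)$ if $a=1$ and $\theta_4(0,q)$ if $a=2$.
By Lemma~\ref{lem:hecke} it follows that
\begin{align}
\psi_0(q)&=q^2g(q^2;q^{10})+qK(q^2,q^7;q^{10})/J_{10}, \label{eq:psi0}\\
\psi_1(q)&=q^3g(q^4;q^{10})-q^3K(q^4,q^9;q^{10})/J_{10}. \label{eq:psi1}
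\end{align}

Multiplying together the two products in the denominator of $K$ gives
\[
\frac{K(x,-x;q^5)}{J_5}=\frac{J_{10}\,j(-x^2;q^5)}{j(x^2;q^{10})}
\quad\text{ and }\quad
\frac{K(x,q^5x;q^{10})}{J_{10}}=\frac{J_5\,j(q^5x^2;q^{10})}{j(x;q^5)}.
\]
In view of \eqref{eq:j}, equations \eqref{eq:phi0}--\eqref{eq:psi1} are exactly \eqref{mtc-phi0}--\eqref{mtc-psi1}. \qed

\section{The other six conjectures} \label{sec:remaining}

We use the following relations, which were stated by Ramanujan and proved by Watson \cite{watson} (see also \cite{andrews-garvan,gordon-mcintosh-survey}):
\begin{gather}
2\phi_0(-q^2)-f_0(q)=\phi_0(-q^2)+\psi_0(-q)=\theta_4(0,q)G(q), \label{eq:W1}\\
2q^{-1}\phi_1(-q^2)+f_1(q)=q^{-1}\phi_1(-q^2)+\psi_1(-q)=\theta_4(0,q)H(q), \label{eq:W2}\\
\psi_0(q)=F_0(q^2)-1+q\psi(q^2)H(q^4), \qquad \psi_1(q)=qF_1(q^2)+\psi(q^2)G(q^4), \label{eq:W3}\\
\chi_0(q)=2F_0(q)-\phi_0(-q), \qquad \chi_1(q)=2F_1(q)+q^{-1}\phi_1(-q). \label{eq:W4}
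\end{gather}
The idea of passing between the conjectures by these relations is due to Andrews and Garvan \cite{andrews-garvan}.
Starting from \eqref{eq:phi0}--\eqref{eq:psi1}, each passage needs only \eqref{eq:split} and the cancellation of a factor of $K$ by \eqref{eq:j}.

By \eqref{eq:W1} and \eqref{eq:W2} we have $f_0(q)=\phi_0(-q^2)-\psi_0(-q)$ and $f_1(q)=\psi_1(-q)-q^{-1}\phi_1(-q^2)$. Hence
\begin{align*}
J_{10}\big(f_0(q)+2q^2g(q^2;q^{10})\big)&=K(q^2,-q^2;q^{10})+qK(q^2,-q^7;q^{10})\\*
&=K(q,-q^2;q^5)=J_5^2\,G(q),\\
J_{10}\big(f_1(q)+2q^3g(q^4;q^{10})\big)&=qK(q^4,-q^4;q^{10})+q^3K(q^4,-q^9;q^{10})\\*
&=qK(q^2,-q^4;q^5)=J_5^2\,H(q).
\end{align*}
Since $\theta_4(0,q^5)=J_5^2/J_{10}$, these are \eqref{mtc-f0} and \eqref{mtc-f1}.

By \eqref{eq:W3}, $F_0(q^2)-1$ is the even part of $\psi_0(q)$, and $qF_1(q^2)$ is the odd part of $\psi_1(q)$.
These parts can be read off from \eqref{eq:psi0} and \eqref{eq:psi1}, because \eqref{eq:split} gives
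\begin{align*}
qK(q^7,q^2;q^{10})&=qK(q^{14},q^2;q^{20})+q^8K(q^{14},q^{12};q^{20}),\\
q^3K(q^9,q^4;q^{10})&=q^3K(q^{18},q^4;q^{20})+q^{12}K(q^{18},q^{14};q^{20}).
\end{align*}
After replacing $q^2$ by $q$ we obtain
\begin{align}
J_5\big(F_0(q)-1-q\,g(q;q^5)\big)&=q^4K(q^7,q^6;q^{10})=-qJ_{10}^2\,H(q^2), \label{eq:F0}\\
J_5\big(F_1(q)-q\,g(q^2;q^5)\big)&=-qK(q^9,q^2;q^{10})=J_{10}^2\,G(q^2). \label{eq:F1}
\end{align}
Since $\psi(q^5)=J_{10}^2/J_5$, these are \eqref{mtc-F0} and \eqref{mtc-F1}.

Lastly, \eqref{eq:split} shows that
\begin{align*}
K(q,q;q^5)-K(-q,q;q^5)&=2qK(q^2,q^6;q^{10})=2qJ_{10}^2\,H(q^2),\\
K(q^2,q^2;q^5)+K(-q^2,q^2;q^5)&=2K(q^4,q^2;q^{10})=2J_{10}^2\,G(q^2).
\end{align*}
Substituting \eqref{eq:phi0}, \eqref{eq:phi1}, \eqref{eq:F0}, and \eqref{eq:F1} into \eqref{eq:W4}, we conclude that
\begin{align*}
\chi_0(q)-2-3q\,g(q;q^5)&=-K(q,q;q^5)/J_5=-j(q^2;q^5)G(q)^2,\\
\chi_1(q)-3q\,g(q^2;q^5)&=K(q^2,q^2;q^5)/J_5=j(q;q^5)H(q)^2.
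\end{align*}
These are \eqref{mtc-chi0} and \eqref{mtc-chi1}. \qed

\section{Proof of Lemma~\ref{lem:hecke}} \label{sec:lem-proof}

We sum a double series in two ways.
This is Bailey's transform for the Bailey pair with $\beta_k=1$, as in \cite{andrews-fifth}, but both inner sums can be found from first-order recurrences.
For $k\geq0$ and $n\in\Z$ let
\[
P_k(n):=(q^{-n};q)_k\,(q^{n+1};q)_k.
\]
Directly from the definition we have
\begin{align}
P_k(-n-1)&=P_k(n), \label{eq:P1}\\
P_{k+1}(n)&=(1+q^{2k+1}-q^{k-n}-q^{k+n+1})P_k(n), \label{eq:P2}\\
(q^k-q^{n+1})P_k(n+1)&=(1-q^{k+n+1})P_k(n). \label{eq:P3}
\end{align}
Moreover $P_k(n)=0$ for $k>n\geq0$, and $|P_k(n)|\leq(-|q|;|q|)_\infty^2\,|q|^{-n(n+1)/2}$ for all $k$ and $n$.
So for $w\in\C^\times$ the series
\[
D(w,q):=\sum_n\sum_{k=0}^\infty w^nq^{n^2+k}P_k(n)
\]
converges absolutely.

We first sum over $k$. Let $V_n:=\sum_{k\geq0}q^kP_k(n)$ and $W_n:=\sum_{k\geq0}q^{2k+1}P_k(n)$.
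Summing \eqref{eq:P2} over $k$, and doing the same with $q^{k+1}$ times \eqref{eq:P3}, we get
\[
W_n=(q^{-n}+q^{n+1})V_n-1 \quad\text{ and }\quad W_{n+1}-q^{n+2}V_{n+1}=qV_n-q^{n+1}W_n.
\]
Eliminating $W_n$ and $W_{n+1}$ and shifting $n$ gives $V_n=q^n+q^{2n}-q^{3n}V_{n-1}$. Since $V_0=1$, it follows that
\[
V_n=\sum_m\sg(n+m,n-m)\,(-1)^{n+m}q^{3n(n+1)/2-m(3m+1)/2}.
\]
Indeed, this holds for $n\geq0$ by induction, the new terms $m=\pm n$ being $q^n$ and $q^{2n}$, and both sides are invariant under $n\mapsto-n-1$.
Inserting this into $D(w,q)=\sum_nw^nq^{n^2}V_n$, we find that
\begin{equation} \label{eq:ST-D}
S_2=D(q^{-1},q^2), \qquad S_4=D(q,q^2), \qquad T_1=D(-q^{-1},q)-\theta_4(0,q), \qquad T_3=D(-1,q).
\end{equation}
For the last two formulas, note that $\sg(n+m,n-m)-\sg(n+m,n-m-1)$ is $1$ if $m=n$ and $0$ otherwise, and that $\sum_n(-1)^nq^{n^2+n}=0$.
Replacing $n$ by $-n$ in the definition of $T_1$ also shows that $T_{-1}=-T_1$.

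We now sum over $n$ first. Thus $D(w,q)=\sum_{k\geq0}q^k\mu_k(w)$, where $\mu_k(w):=\sum_nw^nq^{n^2}P_k(n)$.
Multiply \eqref{eq:P1} and \eqref{eq:P2} by $w^nq^{n^2}$, multiply \eqref{eq:P3} by $w^{n+1}q^{n^2+n}$, and sum over $n$. The result is
\begin{align}
\mu_k(w)&=qw^{-1}\mu_k(q^2/w), \label{eq:mu1}\\
\mu_{k+1}(w)&=(1+q^{2k+1})\mu_k(w)-q^k\mu_k(w/q)-q^{k+1}\mu_k(qw), \label{eq:mu2}\\
q^k\mu_k(w/q)-\mu_k(w)&=w\mu_k(qw)-wq^{k+1}\mu_k(q^2w). \label{eq:mu3}
\end{align}

Take $w=-1$. By \eqref{eq:mu1} we have $\mu_k(-q)=0$ and $\mu_k(-q^2)=-q^{-1}\mu_k(-1)$.
So \eqref{eq:mu3} becomes $q^k\mu_k(-q^{-1})=(1-q^k)\mu_k(-1)$, and then \eqref{eq:mu2} becomes $\mu_{k+1}(-1)=q^k(1+q^{k+1})\mu_k(-1)$.
Since $\mu_0(-1)=\theta_4(0,q)$, we have
\[
\mu_k(-1)=\theta_4(0,q)\,q^{\binom k2}(-q;q)_k.
\]
Hence $D(-1,q)=\theta_4(0,q)\psi_1(q)$. Summing \eqref{eq:mu2} over $k$ gives
\[
D(-q^{-1},q)=\mu_0(-1)+\sum_{k=0}^\infty q^{2k+1}\mu_k(-1)=\theta_4(0,q)\big(1+\psi_0(q)\big).
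\]

Finally, write $q=u^2$ and take $w=u$.
By \eqref{eq:mu1} we have $\mu_k(u^3)=u^{-1}\mu_k(u)$ and $\mu_k(u^5)=u^{-3}\mu_k(u^{-1})$.
So \eqref{eq:mu3} becomes $q^k\mu_k(u^{-1})=\mu_k(u)$, and then \eqref{eq:mu2} becomes $\mu_{k+1}(u)=-u^{2k+1}(1-u^{2k+1})\mu_k(u)$.
Since $\mu_0(u)=\psi(u)$, we have
\[
\mu_k(u)=\psi(u)\,(-u)^{k^2}(u;u^2)_k.
\]
Hence
\[
D(u^{-1},u^2)=\sum_{k=0}^\infty\mu_k(u)=\psi(u)\phi_0(-u), \qquad
D(u,u^2)=\sum_{k=0}^\infty u^{2k}\mu_k(u)=-u^{-1}\psi(u)\phi_1(-u).
\]
The lemma follows from these four values of $D$ and \eqref{eq:ST-D}. \qed

\end{document}
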